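\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cint}{\frac{1}{2\pi\mathrm{i}}\oint}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Projection method for eigenvalue problems\\with arbitrary singular structure}
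\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contour integrals of the pseudoinverse are known to determine the eigenvalues of a nonsquare matrix pencil in a given region, provided that all singular Kronecker blocks have size zero.
This study removes that assumption.
For any pencil, and more generally any holomorphic matrix function, and for any Jordan curve free of eigenvalues, a filter built from complex moments of the pseudoinverse has its spectrum in $[0,1]$.
Its powers converge to a projector whose rank is the number $t$ of enclosed eigenvalues.
A Rayleigh--Ritz step then gives these eigenvalues with their Jordan structure, and no spurious ones.
The convergence factor is determined exactly.
The method adds an iteration and a conformal map to the original one, and neither can simply be omitted.
On a circle, the moments span a space whose dimension is $t$ plus the sum of the minimal indices; this settles, for circles, a conjecture of Morikuni on left singular blocks.
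On every other rectifiable curve, the iteration without the conformal map diverges for some $3\times2$ pencil.
\end{abstract}

\section{Introduction}
Let $F(z)=zB-A$ with $A,B\in\C^{m\times n}$, and let $\Omega$ be the interior of a Jordan curve $\Gamma$.
The problem is to find all $\lambda$ with
\begin{equation}\label{eq:evp}
\rank F(\lambda)<\varrho:=\max_z\rank F(z),\qquad\lambda\in\Omega,
\end{equation}
together with their Jordan structure and eigenvectors.
The pencil may be nonsquare, and $\varrho$ may be smaller than both $m$ and $n$.
We write $t$ for the number of these eigenvalues, counting multiplicity, and $\mu$ and $\nu$ for the sums of the right and left minimal indices.

The classical solvers are staircase reductions \cite{VanDooren,DK}, which transform the whole pencil.
More recent methods pass to a regular problem by a random perturbation, projection or bordering, and then separate the true eigenvalues from those introduced by this step.
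They were developed by Hochstenbach, Mehl and Plestenjak for pencils \cite{HMP1,HMP2} and matrix polynomials \cite{HMP3}, and adapted to large sparse pencils by Meerbergen and Wang \cite{MW}.

For regular problems, the eigenvalues in a region can be extracted from contour integrals of the resolvent.
Examples are the Sakurai--Sugiura methods \cite{SS,ST}, FEAST \cite{Polizzi,TP}, and their nonlinear versions \cite{Asakura,Beyn}.
The recent convergence theory for iterative nonlinear solvers of this type \cite{KLRSS} also assumes regularity.
Morikuni \cite{Morikuni} carried the approach over to singular pencils by means of
\begin{equation}\label{eq:moment}
\M_k=\cint_\Gamma z^kF(z)^\dag\dd z,\qquad S=[\M_0V,\M_1V,\dots,\M_{M-1}V],\quad V\in\C^{m\times L},
\end{equation}
where $^\dag$ denotes the pseudoinverse.
Under the assumption $\mu=\nu=0$, he proved that $\M_k=\hat Q_\Omega J_\Omega^k\hat P_\Omega$, where $J_\Omega$ is the $t\times t$ Jordan matrix of the wanted eigenvalues.
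His main theorem states that $\rank S=t$ if and only if $S$ spans the wanted space $\Ran(\hat Q_\Omega)$ \cite[Lemma~2.2, Theorem~2.6]{Morikuni}.
He conjectured from experiments that the method also works for $\nu>0$, and he proposed the extension to nonlinear nonsquare problems \cite[Section~4]{Morikuni}.

The obstacle is that $F(z)^\dag$ is no longer meromorphic when $\mu+\nu>0$.
For example, for $F(z)=(z-\frac12)\oplus[z,-1]^{\mathsf T}$ and the unit circle, we have $t=1$ but $\M_0=1\oplus[\frac12,0]$.
With $L=M=1$ and generic $V$, the vector $S$ has rank $t$ and is not an eigenvector.

This study obtains the following results.
\begin{itemize}
\item If the moments are taken in a conformal coordinate and applied repeatedly, a search space of dimension $t$ suffices for every holomorphic $m\times n$ function $F$, with no assumption on its singular structure. The convergence factor is given exactly (Theorem~\ref{th:main}).
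\item For a pencil and a disk, this is subspace iteration with the matrix $\M_0B$. The factorization $\hat Q_\Omega J_\Omega^k\hat P_\Omega$ holds in the limit for all $\mu$ and $\nu$ (Theorem~\ref{th:disk}).
\item Without iteration, the moments on a circle have a factorization of size exactly $t+\mu+\nu$. For $\mu=0$, the conjecture is true if the search space has dimension $t+\nu$, and false in general for every smaller dimension (Theorem~\ref{th:rank} and Corollary~\ref{cor:conj}).
\item Circles are the only curves on which the powers of $\M_0B$ converge for all pencils (Theorem~\ref{th:circle}).
\end{itemize}
All statements concern exact arithmetic.

\subsection{Preliminary}
Throughout, $F\not\equiv0$ is an $m\times n$ matrix function holomorphic near $\overline\Omega$.
Its eigenvalues are defined by the rank drop in \eqref{eq:evp}, and none lies on $\Gamma$.
The curve is positively oriented, and it is assumed rectifiable when \eqref{eq:moment} is used.
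The symbols $\Ran$, $\Nul$ and $^*$ denote the range, null space and adjoint.

The scalar functions holomorphic near $\overline\Omega$ form a principal ideal domain, because each is a polynomial times a unit.
The Smith form over this ring gives
\begin{equation}\label{eq:smith}
F=E_\rL DE_\rR,\qquad D=\diag(d_1,\dots,d_\varrho).
\end{equation}
Here $E_\rL$ has a left inverse and $E_\rR$ has a right inverse over the ring, and the $d_i$ are monic polynomials with all zeros in $\Omega$.
The matrix $J_\Omega\in\C^{t\times t}$ has one Jordan block of size $k$ at $\lambda$ for each zero $\lambda$ of order $k$ of each $d_i$.
An eigenvector for $\lambda$ is a vector in $\Nul(F(\lambda))\setminus\Nul(E_\rR(\lambda))$.

For a pencil, the same $J_\Omega$ appears in the Kronecker canonical form \cite[Chapter~XII]{Gantmacher}, which we order as
\begin{equation}\label{eq:KCF}
P(zB-A)Q=L(z)\oplus(zI_t-J_\Omega)\oplus G_{\rm out}(z)\oplus U(z).
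\end{equation}
The pencil $G_{\rm out}$ is nonsingular on $\overline\Omega$.
The pencils $L(z)\in\C^{\mu\times(\mu+q)}$ and $U(z)\in\C^{(\nu+r)\times\nu}$ collect the $q$ right and $r$ left singular blocks.
They have full row rank and full column rank, respectively, at every $z\in\C$, and so do their leading coefficients.

Let $\sigma$ be normalized arc length on the unit circle $|w|=1$.
For vector functions of any size, write $L^2(\sigma)=\HH_+\oplus\HH_-$, where $\HH_+$ is spanned by the powers $w^k$ with $k\ge0$ and $\HH_-$ by those with $k<0$.
Let $\Pi_\pm$ be the orthogonal projectors, and let $H^\infty$ denote the bounded holomorphic matrix functions on the unit disk.
A bounded matrix function $\Phi$ defines the Toeplitz and Hankel operators
\[
\T_\Phi f=\Pi_-(\Phi f),\qquad H_\Phi f=\Pi_+(\Phi f),\qquad f\in\HH_-.
\]
If $\Phi\in H^\infty$, then $\Phi\HH_+\subseteq\HH_+$ and $\Phi^*\HH_-\subseteq\HH_-$, so that
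\begin{equation}\label{eq:mult}
\Pi_-\Phi\Pi_-=\Pi_-\Phi,\qquad\T_{\Phi\Psi}=\T_\Phi\T_\Psi\quad\text{for all bounded }\Psi.
\end{equation}
We use two classical theorems.
\begin{itemize}
\item[(F1)] \emph{Spectral factorization} \cite[Chapter~6]{RR}. A continuous positive definite matrix function $W$ on the circle equals $O^*O$ almost everywhere, with $O^{\pm1}\in H^\infty$. If $W$ is a trigonometric polynomial of degree at most one, then $O$ can be taken as a polynomial of degree at most one that is nonsingular on the closed disk. Transposition gives the form $W=OO^*$.
\item[(F2)] \emph{Toeplitz corona theorem} \cite{SNF,Schubert}. Let $\Theta\in H^\infty$ and $\delta>0$. There is $R\in H^\infty$ with $\Theta R=I$ and $\|R\|_\infty\le1/\delta$ if and only if $\|\Pi_+\Theta^*g\|\ge\delta\|g\|$ for all $g\in\HH_+$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:method} defines the filter, proves the main theorem, and specializes it to pencils.
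Section~\ref{sec:limits} shows what happens without the iteration or without the conformal map.
Section~\ref{sec:conc} contains the conclusions.

\section{Proposed method}\label{sec:method}
Let $\psi$ map the unit disk conformally onto $\Omega$.
By Carath\'eodory's theorem, it extends to a homeomorphism of the closures.
We regard functions of $z\in\overline\Omega$ as functions of $w$ through $z=\psi(w)$.
Since $F$ has constant rank on $\Gamma$, the function $F^\dag$ is continuous there.
Define the filter
\begin{equation}\label{eq:filter}
\K f=\Pi_-\bigl(F^\dag\,\Pi_+(Ff)\bigr),\qquad f\in\HH_-.
\end{equation}
In the basis $w^{-1},w^{-2},\dots$, it is a product of two block Hankel matrices,
\begin{equation}\label{eq:hankel}
\K=[\M^\psi_{i+j}]_{i,j\ge0}\,[F_{i+j+1}]_{i,j\ge0},\qquad\M^\psi_k=\cint_{|w|=1}w^kF(\psi(w))^\dag\dd w,
\end{equation}
where $F(\psi(w))=\sum_kF_kw^k$.
The method is subspace iteration with $\K$ followed by a Rayleigh--Ritz step, as in FEAST \cite{TP}.

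Its speed depends on how much the range and null space of $F$ turn within $\Omega$.
Consider holomorphic projector-valued functions $\Xi_\rL,\Xi_\rR$ on $\Omega$ such that
\[
\Ran(\Xi_\rL(z))=\Ran(F(z)),\qquad\Nul(\Xi_\rR(z))=\Nul(F(z))
\]
whenever $z$ is not an eigenvalue.
Put
\begin{equation}\label{eq:theta}
c=\inf_{\Xi_\rL,\Xi_\rR}\ \sup_{z\in\Omega}\max\bigl(\|\Xi_\rL(z)\|_2,\|\Xi_\rR(z)\|_2\bigr),\qquad\theta=1-c^{-2}.
\end{equation}

The first lemma separates the regular and singular parts of $F$ isometrically.
Such compressions are used for rational matrices in systems theory \cite{OV}.
The link between one-sided inverses and holomorphic projectors is Nikolski's lemma \cite[Lemma~0.1]{TW}.

\begin{lemma}\label{lm:factor}
There are $O_\rL^{\pm1},O_\rR^{\pm1}\in H^\infty$ such that $\Theta_\rL=E_\rL O_\rL^{-1}$, $\Theta_\rR=O_\rR^{-1}E_\rR$ and $G=O_\rL DO_\rR$ satisfy, almost everywhere on the circle,
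\begin{equation}\label{eq:inner}
\Theta_\rL^*\Theta_\rL=\Theta_\rR\Theta_\rR^*=I_\varrho,\qquad F=\Theta_\rL G\Theta_\rR,\qquad F^\dag=\Theta_\rR^*G^{-1}\Theta_\rL^*.
\end{equation}
Moreover, $\max(\|H_{\Theta_\rL}\|^2,\|H_{\Theta_\rR}\|^2)=\theta<1$.
\end{lemma}

\begin{proof}
By (F1), write $E_\rL^*E_\rL=O_\rL^*O_\rL$ and $E_\rR E_\rR^*=O_\rR O_\rR^*$.
This gives \eqref{eq:inner}.

Let $\Theta=\Theta_\rR$, and let $\delta$ be the infimum of $\|\Pi_+\Theta^*g\|$ over unit vectors $g\in\HH_+$.
Since $H_\Theta^*g=\Pi_-\Theta^*g$ and $\|\Theta^*g\|=\|g\|$, we have $\|H_\Theta\|^2=1-\delta^2$.
By \eqref{eq:smith}, $\Theta$ has a right inverse $R_0\in H^\infty$.
Hence (F2) shows that $\delta>0$ and that $1/\delta$ is the least norm of such an inverse.

Every right inverse $R$ gives an admissible projector $\Xi_\rR=R\Theta$, and $\|R\Theta\|_\infty=\|R\|_\infty$ by \eqref{eq:inner}.
Conversely, a bounded admissible $\Xi_\rR$ has the same null space as $\Theta$ away from the eigenvalues.
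Thus $\Theta\Xi_\rR=\Theta$ and $\Xi_\rR(I-R_0\Theta)=0$.
It follows that $R=\Xi_\rR R_0$ is a right inverse with $R\Theta=\Xi_\rR$.
Therefore $\inf\|\Xi_\rR\|_\infty=1/\delta$.

The same argument for $F^{\mathsf T}$ treats $\Xi_\rL$, because transposing the symbol transposes the Hankel matrix and preserves its norm.
\end{proof}

Next, define
\[
\X_0=\Nul(\T_{E_\rR})=\Nul(\T_{\Theta_\rR}),\qquad\X_1=\Nul(\T_F)\supseteq\X_0,\qquad\E=\X_1\cap\X_0^\perp.
\]
The quotient $\X_1/\X_0$ is an analytic version of the zero module of systems theory \cite{WS}.
It carries the wanted spectral data.

\begin{lemma}\label{lm:E}
We have $\dim\E=t$.
If the columns of $X(w)\in\C^{n\times t}$ form an orthonormal basis of $\E$, then $\int\psi X^*X\dd\sigma$ is similar to $J_\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, $\T_\psi\T_\Phi=\T_\Phi\T_\psi$ for $\Phi\in H^\infty$.
Hence $\X_0$ and $\X_1$ are invariant under $\T_\psi$, and $\int\psi X^*X\dd\sigma$ represents the operator induced on $\X_1/\X_0$.
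The one-sided inverses in \eqref{eq:smith} show that $\T_{E_\rL}$ is injective and $\T_{E_\rR}$ is surjective.
Thus $\T_{E_\rR}$ induces an isomorphism
\[
\X_1/\X_0\longrightarrow\Nul(\T_D)=\textstyle\bigoplus_i\Nul(\T_{d_i})
\]
that intertwines the actions of $\T_\psi$.

Let $d_i$ have the zeros $\lambda_j=\psi(\omega_j)$ of orders $k_j$.
Then $d_i\circ\psi$ is $\prod_j(w-\omega_j)^{k_j}$ times a unit of $H^\infty$.
Hence $\Nul(\T_{d_i})$ has the basis $(w-\omega_j)^{-k}$, $1\le k\le k_j$.
The operator $\T_\psi$ sends $(w-\omega_j)^{-k}$ to the principal part of $\psi(w)(w-\omega_j)^{-k}$.
For fixed $j$, its matrix is therefore triangular, with diagonal $\lambda_j$ and superdiagonal $\psi'(\omega_j)\ne0$.
This matrix is similar to one Jordan block of size $k_j$.
\end{proof}

These two lemmas lead to the main theorem.

\begin{theorem}\label{th:main}
Let $F\not\equiv0$ be any $m\times n$ matrix function holomorphic near $\overline\Omega$ with no eigenvalue on $\Gamma$, and let $\theta\in[0,1)$ be given by \eqref{eq:theta}.
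\begin{enumerate}
\item[\rm(i)] There is a projector $\PP$ of rank $t$ with range $\E$ such that $\K\PP=\PP\K=\PP$ and the spectrum of $\K-\PP$ lies in $[0,\theta]$. With a constant $C$ independent of $j$,
\begin{equation}\label{eq:rate}
\theta^j\le\|\K^j-\PP\|\le Cj\theta^{j-1},\qquad j\ge2.
\end{equation}
\item[\rm(ii)] Let $S^{(0)}$ have $L$ columns in $\HH_-$, and put $S^{(\infty)}=\lim_j\K^jS^{(0)}$. Then $\rank S^{(\infty)}=t$ if and only if $\Ran(S^{(\infty)})=\E$. For every $L\ge t$, this holds for an open dense set of $S^{(0)}$. In that case, $\int\psi X^*X\dd\sigma$ is similar to $J_\Omega$ for any orthonormal basis $X$ of $\Ran(S^{(\infty)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $H_\rL=H_{\Theta_\rL}$ and $H_\rR=H_{\Theta_\rR}$.
We compute $\K$ in the decomposition $\HH_-=\X_0\oplus\E\oplus\X_1^\perp$.

For $f\in\X_1$ we have $Ff\in\HH_+$, so
\begin{equation}\label{eq:onX1}
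\K f=\Pi_-F^\dag Ff=\Pi_-\Theta_\rR^*\Theta_\rR f.
\end{equation}
The adjoint of $\T_{\Theta_\rR}$ is multiplication by $\Theta_\rR^*$, which is an isometry.
Hence $\X_0^\perp=\Theta_\rR^*\HH_-$.
On this space, $\Theta_\rR^*\Theta_\rR f=f$ and $H_\rR f=0$.
In particular, $\K$ is the identity on $\E$.
For $f\in\X_0$ we have $\Theta_\rR f=H_\rR f$, and \eqref{eq:onX1} becomes $\K f=H_\rR^*H_\rR f$.
Since $H_\rR$ vanishes on $\X_0^\perp$, the space $\X_0$ is invariant, and the restriction $K_\rR$ of $\K$ to it is positive semidefinite with norm $\|H_\rR\|^2$.

To treat the third summand, let $Y=\T_{G\Theta_\rR}$.
Its null space is $\X_1$, because $\Theta_\rL$ has a left inverse in $H^\infty$.
It is surjective, because $G^{-1}$ is bounded on the circle and $Y\Pi_-\Theta_\rR^*G^{-1}g=g$ for $g\in\HH_-$.
Given $f\in\HH_-$, put $h=G\Theta_\rR f$.
By \eqref{eq:mult} and \eqref{eq:inner},
\[
Y\K f=\Pi_-G\Theta_\rR F^\dag\Pi_+Ff=\Pi_-\Theta_\rL^*\Pi_+\Theta_\rL h.
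\]
The part $\Pi_+h$ contributes $\Pi_-\Theta_\rL^*\Theta_\rL\Pi_+h=0$, and $\Pi_-h=Yf$.
Therefore
\begin{equation}\label{eq:intertwine}
Y\K=H_\rL^*H_\rL Y.
\end{equation}
The restriction of $Y$ to $\X_1^\perp$ is invertible.
Thus the compression $K_\rL$ of $\K$ to $\X_1^\perp$ is similar to $H_\rL^*H_\rL$.

By Lemma~\ref{lm:factor}, $K_\rR$ and $K_\rL$ have their spectra in $[0,\theta]$, their $j$th powers are $O(\theta^j)$, and the larger of their spectral radii is $\theta$.
We have obtained the first of the following forms, and we define $\PP$ by the second:
\[
\K=\begin{bmatrix}K_\rR&0&K_{13}\\0&I&K_{23}\\0&0&K_\rL\end{bmatrix},\qquad
\PP=\begin{bmatrix}0&0&0\\0&I&K_{23}(I-K_\rL)^{-1}\\0&0&0\end{bmatrix}.
\]
Then $\PP^2=\K\PP=\PP\K=\PP$, and so $\K^j-\PP=(\K-\PP)^j$.
The operator $\K-\PP$ is $2\times2$ block triangular with diagonal blocks $K_\rR\oplus0$ and $K_\rL$.
This gives the inclusion of its spectrum and the lower bound in \eqref{eq:rate}.
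The off-diagonal block of its $j$th power is a sum of $j$ terms, each $O(\theta^{j-1})$, which gives the upper bound.

Finally, $S^{(\infty)}=\PP S^{(0)}$, and the map $S^{(0)}\mapsto\PP S^{(0)}$ onto $\E^L$ is continuous and open.
Hence (ii) follows from Lemma~\ref{lm:E}.
\end{proof}

\begin{remark}
Each eigenvector requires one more least squares solution.
Let $y$ be an eigenvector of $\int\psi X^*X\dd\sigma$ for $\lambda=\psi(\omega)$, and put
\[
f=Xy,\qquad\hat x=\int\frac{f(w)}{\bar w-\bar\omega}\dd\sigma,\qquad x=\hat x-F(\lambda)^\dag F(\lambda)\hat x.
\]
Then $x$ is an eigenvector of $F$.
Indeed, $F(\lambda)x=0$, and $v^*x=\langle f,v/(w-\omega)\rangle$ for all $v\in\Nul(F(\lambda))$.
By the proof of Lemma~\ref{lm:E}, $\T_{E_\rR}f=u/(w-\omega)$ with $D(\lambda)u=0$.
If $E_\rR(\lambda)v=u$, then $v/(w-\omega)\in f+\X_0$, so $v^*x=\|f\|^2\ne0$.
If $E_\rR(\lambda)v=0$, then $v/(w-\omega)\in\X_0$, so $v^*x=0$.
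Thus $x$ is nonzero and orthogonal to $\Nul(E_\rR(\lambda))$.
\end{remark}

\begin{remark}
By \eqref{eq:theta}, $\theta$ is independent of the choice of $\psi$ and cannot increase when $\Omega$ shrinks.
Fix $z_0\in\Omega$.
Suppose that $s<1$ bounds, throughout $\Omega$, the sines of the principal angles that $\Ran(E_\rL(z))$ and $\Nul(E_\rR(z))$ make with their values at $z_0$.
Taking $\Xi_\rL$ along $\Ran(E_\rL(z_0))^\perp$ and $\Xi_\rR$ onto $\Nul(E_\rR(z_0))^\perp$ gives $c\le(1-s^2)^{-1/2}$, that is, $\theta\le s^2$.
Hence $\theta=O((\operatorname{diam}\Omega)^2)$ for small regions.
On the other hand, $[z,\delta]^{\mathsf T}$ has $\theta=1/(1+|\delta|^2)$ on the unit disk for $\delta\ne0$, so convergence is slow when this pencil is close to acquiring an eigenvalue.
\end{remark}

\subsection{Linear pencils}
Now let $F(z)=zB-A$.
Take QR factorizations $P^{-1}=U_1R_1$ and $Q=U_2R_2$ of the matrices in \eqref{eq:KCF}.
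Then $\tilde F=U_1^*FU_2$ is $4\times4$ block upper triangular, as in \cite{VanDooren,DK}.
We denote its blocks by $F_{ij}=zB_{ij}-A_{ij}$.
The diagonal blocks are strictly equivalent to the four summands of \eqref{eq:KCF}.
The pseudoinverse preserves this form.

\begin{lemma}\label{lm:tri}
For $z\in\Gamma$, the matrix $\tilde F^\dag$ is block upper triangular with diagonal blocks $F_{ii}^\dag$.
The matrix $Q^{-1}F^\dag P^{-1}$ is block upper triangular, and its central $2\times2$ block is $(zI-J_\Omega)^{-1}\oplus G_{\rm out}^{-1}$.
\end{lemma}

\begin{proof}
Let $W$ be the nonsingular block triangular matrix obtained from $\tilde F$ by replacing $F_{11}$ with $I_\mu$ and $F_{44}$ with $I_\nu$.
Then $\tilde F=(I\oplus F_{44})W(F_{11}\oplus I)$.
The outer factors have full column rank and full row rank, respectively, so
\begin{equation}\label{eq:tri}
\tilde F^\dag=(F_{11}^\dag\oplus I)\,W^{-1}(I\oplus F_{44}^\dag).
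\end{equation}
Both claims follow, since $Q^{-1}F^\dag P^{-1}=R_2^{-1}\tilde F^\dag R_1$.
\end{proof}

A disk becomes the unit disk after an affine change of $z$.
We then take $\psi(w)=w$, so that $\M_k^\psi=\M_k$.

\begin{theorem}\label{th:disk}
Let $\Omega$ be the unit disk, and let $zB-A$ have any Kronecker structure.
\begin{enumerate}
\item[\rm(i)] Counting multiplicity, $\M_0B$ has $t$ eigenvalues equal to $1$ and exactly $\mu+\nu$ eigenvalues in $(0,\theta]$. The others are zero.
\item[\rm(ii)] There are $\hat Q_\Omega\in\C^{n\times t}$ and $\hat P_\Omega\in\C^{t\times m}$ with $\hat P_\Omega(zB-A)\hat Q_\Omega=zI-J_\Omega$ and
\begin{equation}\label{eq:limit}
(\M_0B)^j\,\M_k\,(B\M_0)^j=\hat Q_\Omega J_\Omega^k\hat P_\Omega+O(j\theta^j),\qquad j\to\infty,
\end{equation}
for every $k\ge0$. If $\mu=0$, then $A\hat Q_\Omega=B\hat Q_\Omega J_\Omega$.
\item[\rm(iii)] If $S$ in \eqref{eq:moment} is formed with the limits in \eqref{eq:limit}, then $\rank S=t$ if and only if $\Ran(S)=\Ran(\hat Q_\Omega)$.
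\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta f$ be the coefficient of $w^{-1}$ in $f\in\HH_-$, and put $\alpha x=\Pi_-(F^\dag Bx)$.
Since $\Pi_+(Ff)=B\beta f$, we have $\K=\alpha\beta$ and $\M_0B=\beta\alpha$.
These operators have the same nonzero eigenvalues with the same multiplicities.
By Theorem~\ref{th:main}, the spectrum of $\M_0B$ lies in $[0,\theta]\cup\{1\}$, and $1$ has multiplicity $t$.

By Lemma~\ref{lm:tri}, $U_2^*\M_0BU_2$ is block triangular with diagonal blocks $K_1,I_t,0,K_4$, where $K_i=\int zF_{ii}^\dag B_{ii}\dd\sigma$.
Using $F_{44}^\dag F_{44}=I$ and substituting $\bar z$ for $z$, we find
\[
I-K_4=-\int F_{44}(z)^\dag A_{44}\dd\sigma=\int z(zA_{44}-B_{44})^\dag A_{44}\dd\sigma.
\]
Neither $F_{44}$ nor $zA_{44}-B_{44}$ has an eigenvalue.
Applied to these two pencils, the first paragraph shows that $K_4$ and $I-K_4$ both have spectrum in $[0,1)$.
Thus all $\nu$ eigenvalues of $K_4$ lie in $(0,1)$.
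The same argument for $F_{11}^{\mathsf T}$ shows that all $\mu$ eigenvalues of $B_{11}\int zF_{11}^\dag\dd\sigma$ lie in $(0,1)$.
These are the nonzero eigenvalues of $K_1$, which proves (i).

The matrices $(\M_0B)^{j+1}=\beta\K^j\alpha$ and $(B\M_0)^{j+1}=B(\M_0B)^j\M_0$ converge with error $O(j\theta^j)$.
Write the limits as $QZQ^{-1}$ and $P^{-1}Z'P$.
Then $Z$ and $Z'$ are block upper triangular projectors with diagonal blocks $0,I_t,0,0$.
Each has rank $t$, and hence equals its second block column times its second block row.
Use the second block column of $Z$ and the second block row of $Z'$ to define
\begin{equation}\label{eq:shape}
\hat Q_\Omega=Q\,[*,I_t,0,0]^{\mathsf T},\qquad\hat P_\Omega=[0,I_t,*,*]\,P.
\end{equation}
The $(2,2)$ block of $Z(Q^{-1}\M_kP^{-1})Z'$ is $J_\Omega^k$ by Lemma~\ref{lm:tri}.
This gives \eqref{eq:limit}.
The other identities in (ii) follow by inserting \eqref{eq:shape} into \eqref{eq:KCF}.
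In (iii), $\Ran(S)$ is contained in the $t$-dimensional space $\Ran(\hat Q_\Omega)$.
\end{proof}

For $\mu=\nu=0$, the left side of \eqref{eq:limit} equals $\M_k$ for all $j$ by \cite[Lemma~2.2]{Morikuni}, and (iii) is the main theorem of \cite{Morikuni}.
In general, subspace iteration with $L>t$ columns is governed by the $(L-t+1)$st largest eigenvalue below $1$.
On small disks these eigenvalues decay geometrically, whatever the size of the singular blocks.
We state this for $K_4$; transposition gives the statement for $K_1$.

\begin{proposition}\label{pr:decay}
Let $\theta_1\ge\dots\ge\theta_\nu$ be the eigenvalues of $K_4$.
If $\kappa=\|B_{44}A_{44}^\dag\|_2<1$, then $\theta_{ir+1}\le\kappa^{2i+2}/(1-\kappa)^2$ for $0\le ir<\nu$.
\end{proposition}

\begin{proof}
Drop the subscript $44$, and take $E_\rL=F$ and $D=E_\rR=I$.
By \eqref{eq:intertwine}, the $\theta_i$ are the squares of the nonzero singular values of $H_\rL^*$.
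This operator vanishes on $\Theta_\rL\HH_+=F\HH_+$.
Let $g=\sum_kg_kw^k\in\HH_+$ be orthogonal to $F\HH_+$.
Then $A^*g_k=B^*g_{k+1}$ for $k\ge0$, and $F^*g=\bar wB^*g_0$.
On the circle, $\|Bx\|\le\kappa\|Ax\|$ and $\|Fx\|\ge(1-\kappa)\|Ax\|$.
Hence
\[
\|H_\rL^*g\|\le\|\Theta_\rL^*g\|=\|(F^\dag)^*F^*g\|=\|(BF^\dag)^*g_0\|\le\frac{\kappa}{1-\kappa}\|g_0\|.
\]
Impose the $ir$ linear conditions $g_0,\dots,g_{i-1}\in\Ran(A)$.
Then $g_k=(BA^\dag)^*g_{k+1}$ for $k<i$, so $\|g_0\|\le\kappa^i\|g\|$.
The min--max principle completes the proof.
\end{proof}

\subsection{Implementation}
For a pencil and a disk, replace $\M_0$ by the trapezoidal sum $\tilde\M_0=N^{-1}\sum_{j=1}^Nz_jF(z_j)^\dag$ over $N$ equispaced points.
The method has three steps.
\begin{enumerate}
\item By subspace iteration, compute a basis $X$ of the dominant $t$-dimensional invariant subspace of $\tilde\M_0B$.
\item Compute such a basis $Y$ for $(B\tilde\M_0)^*$.
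\item Solve the $t\times t$ eigenproblem for $Y^*(zB-A)X$.
\end{enumerate}
Each product with $\tilde\M_0$ consists of $N$ independent least squares problems, whose coefficient matrices do not change during the iteration.

\begin{remark}
For all sufficiently large $N$, the converged eigenvalues have no quadrature error.
Indeed, Lemma~\ref{lm:tri} holds at each node.
Thus $Q^{-1}\tilde\M_0BQ$ and $PB\tilde\M_0P^{-1}$ are block triangular, and for large $N$ their $t$ dominant eigenvalues are those of the second block.
Up to changes of basis, $X$ and $Y^*$ then have the form \eqref{eq:shape}.
Hence $Y^*(zB-A)X$ is strictly equivalent to $zI-J_\Omega$.
\end{remark}

For general $F$ and $\Omega$, both Hankel operators in \eqref{eq:hankel} are compact, because their symbols are uniform limits of trigonometric polynomials.
The product of their leading $M\times M$ block sections therefore converges to $\K$ in norm and can be used in its place.

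\section{Limits of the unmodified moments}\label{sec:limits}
In this section, $F(z)=zB-A$ and $\M_k$ is given by \eqref{eq:moment}.

\subsection{Case of a circle}
On a circle, the pseudoinverse has the moments of a rational function with $\mu+\nu$ additional poles in $\Omega$.

\begin{theorem}\label{th:rank}
Let $\Omega$ be the unit disk and $d=t+\mu+\nu$.
There are $\hat Q\in\C^{n\times d}$, $\hat P\in\C^{d\times m}$ and $\Lambda\in\C^{d\times d}$ such that $\hat PB\hat Q$ is nonsingular and
\[
\M_k=\hat Q\Lambda^k\hat P\quad(k\ge0),\qquad
\Lambda=\begin{bmatrix}\Lambda'&*\\0&\Lambda_4\end{bmatrix},\qquad
\Lambda'=\begin{bmatrix}\Lambda_1&*\\0&\Lambda_2\end{bmatrix}.
\]
Here $\Lambda_2$ is similar to $J_\Omega$.
The matrices $\Lambda_1\in\C^{\mu\times\mu}$ and $\Lambda_4\in\C^{\nu\times\nu}$ have their eigenvalues in $\Omega$, and these depend only on $F_{11}$ and $F_{44}$.
For every $\lambda\in\C$,
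\begin{equation}\label{eq:null}
F(\lambda)\hat Qy=0\quad\Longleftrightarrow\quad y=\begin{bmatrix}y'\\0\end{bmatrix}\ \text{ with }\ \Lambda'y'=\lambda y'.
\end{equation}
If $r=1$, then $\Lambda_4$ is nonderogatory.
\end{theorem}

\begin{proof}
By unitary invariance, assume $F=\tilde F$.
Apply (F1) to $F_{44}^*F_{44}$ as a function of $\bar z$.
This gives a pencil $G_4=zC_0+C_1$, with $C_0$ nonsingular and all eigenvalues in $\Omega$, such that $F_{44}^*F_{44}=G_4^*G_4$ on $\Gamma$.
Hence, on $\Gamma$,
\[
F_{44}^\dag=G_4^{-1}\Psi_4,\qquad\Psi_4F_{44}=G_4,\qquad\Psi_4(z)=(C_0^*+zC_1^*)^{-1}(B_{44}^*-zA_{44}^*),
\]
and $\Psi_4$ is holomorphic near $\overline\Omega$.
Transposition gives $F_{11}^\dag=\Phi_1G_1^{-1}$ and $F_{11}\Phi_1=G_1$, with the corresponding properties.
By \eqref{eq:tri},
\[
F^\dag=\Phi\hat G^{-1}\Psi\quad\text{on }\Gamma,\qquad\Phi=\Phi_1\oplus I,\quad\Psi=I\oplus\Psi_4,
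\]
where $\hat G=z\hat B-\hat A$ is obtained from $F$ by replacing $F_{11}$ with $G_1$ and $F_{44}$ with $G_4$.
This pencil is regular, with $d$ eigenvalues in $\Omega$ and none on $\Gamma$.

Let $X$ be a basis of its right deflating subspace for $\Omega$.
By the Weierstrass form, there are $\Lambda$ and $Y$ such that $\hat GX=\hat BX(zI-\Lambda)$ and $\hat G^{-1}-X(zI-\Lambda)^{-1}Y$ is holomorphic near $\overline\Omega$.
The leading $2\times2$ block of $\hat G$ equals $\hat B'(zI-\Lambda')$, with $\hat B'$ nonsingular and $\Lambda'$ as stated.
We may therefore take the first $\mu+t$ coordinate vectors as the first columns $X'$ of $X$.
This gives the triangular form of $\Lambda$.

With the Taylor expansions $\Phi=\sum_i\Phi^{(i)}z^i$ and $\Psi=\sum_i\Psi^{(i)}z^i$, put
\[
\hat Q=\sum_i\Phi^{(i)}X\Lambda^i,\qquad\hat P=\sum_i\Lambda^iY\Psi^{(i)}.
\]
Since $zI-\Lambda$ divides $z^iI-\Lambda^i$, the functions $(\Phi X-\hat Q)(zI-\Lambda)^{-1}$ and $(zI-\Lambda)^{-1}(Y\Psi-\hat P)$ are holomorphic near $\overline\Omega$.
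Thus, on $\Gamma$, $F^\dag$ differs from $\hat Q(zI-\Lambda)^{-1}\hat P$ by such a function, and $\M_k=\hat Q\Lambda^k\hat P$.
By Theorem~\ref{th:disk}(i), $\hat Q\hat PB$ has $d$ nonzero eigenvalues.
Hence $\hat PB\hat Q$ is nonsingular.

The fourth block row of $\hat Q$ equals that of $X$, which is $[0,X_4]$ with $X_4\in\C^{\nu\times\nu}$.
The fourth block row of $\M_0B$ contains the nonsingular matrix $K_4$, so $X_4$ is nonsingular.
Since $F_{44}(\lambda)$ is injective, $F(\lambda)\hat Qy=0$ forces the last $\nu$ entries of $y$ to vanish.
Let $\hat Q'$ consist of the first $\mu+t$ columns of $\hat Q$.
The function $F\Phi X'(zI-\Lambda')^{-1}$ is constant, being $\hat B'$ padded with zero rows.
Therefore $F\hat Q'(zI-\Lambda')^{-1}$ is holomorphic near $\overline\Omega$, and integrating it over $\Gamma$ gives $A\hat Q'=B\hat Q'\Lambda'$.
Thus $F(\lambda)\hat Q'=B\hat Q'(\lambda I-\Lambda')$ with $B\hat Q'$ injective.
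This proves \eqref{eq:null}.

Finally, $G_4X_4=C_0X_4(zI-\Lambda_4)$, so $zI-\Lambda_4$ is strictly equivalent to $G_4$.
If $r=1$, then $\Psi_4(z)$ has a one-dimensional null space for every $z\in\Omega$.
Hence $G_4(z)=\Psi_4(z)F_{44}(z)$ has nullity at most one.
\end{proof}

The method of \cite{Morikuni} restricts $F$ to $\Ran(S)$ and makes the result square with a random test matrix $T$.
The next corollary describes its output.

\begin{corollary}\label{cor:conj}
Let $\Omega$ be the unit disk and let $S$ be given by \eqref{eq:moment}.
\begin{enumerate}
\item[\rm(i)] We have $\rank S\le d$, with equality for generic $V$ if $L\ge d$. If $\rank S=d$ and $T\in\C^{d\times m}$ is generic, the reduced pencil is regular, and its Ritz values with zero residual are exactly the eigenvalues of $\Lambda_1$ and $J_\Omega$. For $\mu=0$, they are exactly the eigenvalues of $F$ in $\Omega$.
\item[\rm(ii)] Let $\mu=0$ and $r=1$, and let the eigenvalues in $\Omega$ be simple and distinct from those of $\Lambda_4$. Let $V$ and $T$ be generic. If $LM\ge t+\nu$, then $\rank S=d$. If $LM<t+\nu$, then $\Ran(S)$ contains no eigenvector, and no eigenvalue in $\Omega$ is a Ritz value.
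\end{enumerate}
\end{corollary}

\begin{proof}
We have $S=\hat QY$, where $Y=[Z,\Lambda Z,\dots,\Lambda^{M-1}Z]$ and $Z=\hat PV$ ranges over all of $\C^{d\times L}$.
Part (i) follows from \eqref{eq:null}, because $TB\hat Q$ is nonsingular for generic $T$.

In (ii), $\Lambda$ is nonderogatory and has a cyclic vector $v$.
For $Z=[v,\Lambda^Mv,\dots,\Lambda^{(L-1)M}v]$, the columns of $Y$ are the vectors $\Lambda^kv$ with $k<LM$, so $\rank Y=\min(LM,d)$.
Let $LM<d$.
If an eigenvector $e$ of $\Lambda$ for $\lambda$ were $p(\Lambda)v$ with $\deg p<LM$, then the nonzero polynomial $(z-\lambda)p(z)$ of degree less than $d$ would annihilate $v$.
Hence $[Y,e]$ has full column rank.
There are finitely many $e$ up to scaling, so these rank statements hold for generic $Z$.
By \eqref{eq:null}, $F(\lambda)S$ has full column rank for every $\lambda$.
Thus $TF(\lambda)S$ is nonsingular at the $t$ eigenvalues for generic $T\in\C^{LM\times m}$.
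\end{proof}

\begin{remark}
The hypotheses of (ii) can be met for all $t,\nu\ge1$, by the direct sum of a diagonal pencil and one left singular block.
Hence the threshold $t+\nu$ is sharp.
This does not conflict with the accuracy reported in \cite[Section~3.3]{Morikuni} for $\nu=1000$ and $LM=32$.
For one unitarily transformed block and the circle used there, with center $1+\mathrm i$ and radius $0.1$, Proposition~\ref{pr:decay} applies with $\kappa\le0.1/(\sqrt2-1)<1/4$.
Thus at most $13$ of the $\theta_i$ exceed $10^{-16}$.
For $\mu>0$, a residual test is not sufficient: $[z,-1]$ has no eigenvalue, but $\Lambda_1=0$ is a Ritz value with zero residual.
\end{remark}

\subsection{Case of other curves}
For a regular pencil, $\M_0B$ is a projector on every curve.
One might therefore expect Theorem~\ref{th:disk} to hold on every curve without a conformal map.
In fact it characterizes circles.
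This is analogous to the theorem of Kerzman and Stein \cite{KS} that the Cauchy and Szeg\H{o} kernels agree only for disks.

\begin{lemma}\label{lm:kernel}
If the rectifiable Jordan curve $\Gamma$ is not a circle, then there are distinct $a,b\in\Omega$ for which the following matrix is nonsingular:
\[
C=\cint_\Gamma\frac{u(z)u(z)^{\mathsf T}}{\bar z-\bar a}\dd z,\qquad u(z)=\Bigl[\frac1{z-a},\frac1{z-b}\Bigr]^{\mathsf T}.
\]
\end{lemma}

\begin{proof}
Suppose that $\det C=0$ for all distinct $a,b\in\Omega$.
For fixed $a$, let
\[
h(b)=\cint_\Gamma\frac1{\bar z-\bar a}\Bigl(\frac1{z-b}-\frac1{z-a}\Bigr)\dd z.
\]
The diagonal entries of $C$ are $h'(a)$ and $h'(b)$, and the other two equal $h(b)/(b-a)$.
Green's formula on the exterior of $\Gamma$ gives
\begin{equation}\label{eq:kernel}
h'(b)=k(b,a):=\frac1\pi\iint_{\C\setminus\overline\Omega}\frac{\mathrm dx\dd y}{(\bar z-\bar a)^2(z-b)^2},\qquad z=x+\mathrm iy.
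\end{equation}
In particular, $h'(a)>0$.
The equation $\det C=0$ says that $h'(a)/h(b)-1/(b-a)$ has derivative zero near $a$.
Call its constant value $\beta$.
Solving for $h$ and differentiating gives
\[
k(b,a)\,(1+\beta(b-a))^2=k(a,a),
\]
which extends to all $b\in\Omega$ by the identity theorem.

Hence $k$ has no zero on the simply connected set $\Omega\times\Omega$.
Let $p$ be the continuous branch of $k^{-1/2}$ that is positive on the diagonal.
Then $p(b,a)$ is affine in $b$.
It is also affine in $\bar a$, because $p(b,a)=\overline{p(a,b)}$.
Therefore
\[
k(a,a)^{-1/2}=\alpha_0+\operatorname{Re}(\alpha_1a)+\alpha_2|a|^2,\qquad a\in\Omega,
\]
with $\alpha_0,\alpha_2$ real and not all coefficients zero.

Let $\zeta\in\Gamma$ lie on the boundary of an open disk exterior to $\Gamma$.
By \eqref{eq:kernel} and Fatou's lemma, $k(a,a)\to\infty$ as $a\to\zeta$.
Such points are dense in $\Gamma$, since they include the points of $\Gamma$ nearest to any exterior point.
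Thus $\alpha_0+\operatorname{Re}(\alpha_1z)+\alpha_2|z|^2$ vanishes on $\Gamma$.
Its zero set is a circle, a line, a point or empty.
Since it contains a Jordan curve, $\Gamma$ is a circle.
\end{proof}

\begin{theorem}\label{th:circle}
For a rectifiable Jordan curve $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Gamma$ is a circle.
\item[\rm(ii)] The powers of $\M_0B$ are bounded for every pencil with no eigenvalue on $\Gamma$.
\item[\rm(iii)] $\dim\Nul(I-\M_0B)=t$ for every pencil with no eigenvalue on $\Gamma$.
\end{enumerate}
If {\rm(i)} fails, each of {\rm(ii)} and {\rm(iii)} fails for a $3\times2$ pencil without eigenvalues.
\end{theorem}

\begin{proof}
Theorem~\ref{th:disk} and its proof show that (i) implies (ii) and (iii).
Suppose that (i) fails, and take $a,b,u,C$ from Lemma~\ref{lm:kernel}.
For $\varepsilon>0$ and $\delta\in\C$, put
\[
\Delta=\diag(a,b),\quad v=\begin{bmatrix}1\\\delta\end{bmatrix},\quad\Sigma=\varepsilon(vv^*+\varepsilon I),\quad
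F(z)=\begin{bmatrix}\Sigma^{-1/2}(zI-\Delta)\\ [1,\ 1]\end{bmatrix}.
\]
Since $a\ne b$, this pencil has full column rank everywhere, so $t=0$.
Its last row is $u^{\mathsf T}(zI-\Delta)$.
The normal equations and the Sherman--Morrison formula give
\[
F^\dag B=(zI-\Delta)^{-1}(I+\Sigma\bar uu^{\mathsf T})^{-1}=(zI-\Delta)^{-1}\Bigl(I-\frac{\Sigma\bar uu^{\mathsf T}}{1+u^{\mathsf T}\Sigma\bar u}\Bigr).
\]
Consequently, as $\varepsilon\to0$, uniformly for $|\delta|\le1$,
\begin{equation}\label{eq:eps}
\frac{I-\M_0B}{\varepsilon}\longrightarrow\diag(1,\delta)\,C(\delta),\qquad C(\delta)=\cint_\Gamma\overline{v^{\mathsf T}u}\;uu^{\mathsf T}\dd z.
\end{equation}
Here $C(0)=C$ is nonsingular.

The determinant $\delta\det C(\delta)$ of the limit has winding number one on a small circle $|\delta|=\delta_0$.
For small $\varepsilon$, so does the continuous function $\delta\mapsto\det(I-\M_0B)$.
It therefore vanishes at some $\delta$, and (iii) fails.

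As $\delta\to0$, one eigenvalue of the limit in \eqref{eq:eps} tends to $k(a,a)>0$.
The other is then $\delta\det C/k(a,a)+o(\delta)$, which has negative real part for a suitable small $\delta$.
For this $\delta$ and small $\varepsilon$, the matrix $\M_0B$ has an eigenvalue with real part greater than one, and (ii) fails.
\end{proof}

\section{Conclusions}\label{sec:conc}
Complex moments of the pseudoinverse determine the eigenvalues in a region, with their Jordan structure, for arbitrary singular pencils and holomorphic matrix functions.
A search space of the minimal dimension $t$ suffices once the filter is iterated, and the convergence factor is exactly $1-c^{-2}$.
For a pencil on a circle, the moments used without iteration contain exactly $\mu+\nu$ additional components.
On other curves, iteration without the conformal map can fail.
A rounding error analysis, including the rank decisions inside the least squares solvers, and a numerical comparison with regularization methods remain to be carried out.

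\end{document}
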